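\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathsf d}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P(\bar\alpha)}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{problem}{Problem}}

\begin{document}

\par\noindent{\LARGE\bf Potential Conservation Laws and Coverings\\
of Linear Evolution Systems\par}

{\vspace{8mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We describe the potential conservation laws of all levels for $(1+1)$-dimensional linear
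evolution systems without Darboux integrals. The order, the number of components and the smooth
coefficients are arbitrary. Near a generic point, and after integration constants are fixed,
every finite-dimensional covering of such a system reduces to a potential system of the second
level with linear and quadratic potentials. Its conservation laws are at most quadratic
and involve only the linear potentials. The hypothesis is exact: if there is a Darboux integral,
the hierarchy of potential systems never terminates. The result covers every scalar equation
of order at least two, including the previously open case of odd order and quadratic potentials.
For scalar equations of even order and for parabolic systems, all conservation laws
of all coverings are generically induced by local ones.
}\par\vspace{6mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

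This paper deals with potential conservation laws of linear evolution systems
\begin{equation}\label{EqSys}
\cL\colon\quad u_t=Au,\qquad A=\sum_{k=0}^nA^k(t,x)\p_x^k,\qquad u=(u^1,\dots,u^m)^{\mathsf T},
\end{equation}
where $A^k$ are smooth real $m\times m$ matrices on an open subset of the plane.
The leading matrix may be degenerate. Hence, besides the Fokker--Planck, Schr\"odinger and
linearized Korteweg--de Vries equations, the class contains every linear system in
Kovalevskaya form, once lower $t$-derivatives are taken as new unknowns.

Each conservation law defines a potential. The system extended by potentials may have new
conservation laws, which define potentials of the next level, and so on. This iteration goes back
to Wahlquist and Estabrook~\cite{WE} and leads to the universal Abelian covering~\cite{KV,Serg}.
The basic questions are whether it stops and what it produces.

For the heat equation, Popovych and Ivanova~\cite{PI} showed that it produces nothing beyond
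local conservation laws. Popovych, Kunzinger and Ivanova~\cite[Section~6]{PKI} proved the same
for all scalar linear second-order parabolic equations. For scalar equations of higher order,
Popovych and Sergyeyev~\cite{PS} proved that local conservation laws are linear if $n$ is even
and at most quadratic if $n$ is odd. For local conservation laws of systems see~\cite{AG,Ig02}.
Boyko and Popovych~\cite{BP} treated scalar equations of any order with a \emph{single linear}
potential. They obtained nothing new for even~$n$ and found purely potential quadratic
conservation laws for odd~$n$. They expected an extension to several linear potentials,
and left open the potential systems built from quadratic conservation laws.
Coverings of the particular equation $u_t=u_{xxx}$ were studied by Igonin~\cite{Ig06},
who computed its fundamental Lie algebras and established solvability properties for them.

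We prove the following alternative for the whole class~\eqref{EqSys}.
\emph{If the system has no Darboux integrals, the iteration stops at the second level,
and every potential conservation law is at most quadratic in $u$, its derivatives and linear
first-level potentials} (Theorem~\ref{ThMain}).
\emph{If the system has a Darboux integral, the iteration never stops} (Theorem~\ref{ThInfinite}).
The first statement holds, near generic points, for all finite-dimensional coverings,
so pseudopotentials give nothing more than potentials. It applies in particular whenever
$n\geqslant2$ and $\det A^n\ne0$, and the bound two is attained. Under a condition on the spectrum
of~$A^n$, all potential conservation laws are local (Theorem~\ref{ThLocal}).
The theorem of~\cite{PKI} is the case $m=1$, $n=2$.

The material is arranged in the following way. Section~\ref{SecBackground} contains definitions
and tests for Darboux integrals. In Section~\ref{SecLin} a family of vector fields is attached
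to each covering. Using an algebraic lemma from Section~\ref{SecOperators}, we show in
Section~\ref{SecSym} that all triple commutators of these fields vanish.
The main theorem is derived from this fact in Section~\ref{SecCL}, and its sharpness is proved
in Section~\ref{SecLevels}. The last section lists what remains open.

The indices $a$ and $b$ run from 1 to~$m$, the indices $s$ and $\sigma$ from 1 to~$p$,
and repeated indices are summed. All considerations are local.

\section{Theoretical background}\label{SecBackground}

\subsection{Coverings and potential systems}

We use the coordinates $t$, $x$ and $u^a_j=\p_x^ju^a$, $j\geqslant0$.
Functions are smooth and depend on finitely many coordinates, and their open domains are defined
by conditions on finitely many coordinates. An assertion holds \emph{generically} if it holds
near each point of a dense set. In proving such an assertion we may start from any nonempty
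open set and shrink it finitely many times.

\begin{definition}[cf.~\cite{KV}]
A \emph{covering} $\cC$ of~$\cL$ is a system
\[
y_x=X(t,x,y,u_0,\dots,u_k),\quad y_t=T(t,x,y,u_0,\dots,u_k),\qquad y=(y^1,\dots,y^N),
\]
given on an open set, for which the total derivatives
\[
D_x=\p_x+u^a_{j+1}\p_{u^a_j}+X^l\p_{y^l},\qquad
D_t=\p_t+\bigl(D_x^j(Au)^a\bigr)\p_{u^a_j}+T^l\p_{y^l}
\]
commute. Coverings related by a change $\tilde y=\tilde y(t,x,y,u_0,u_1,\dots)$ with
$\det\tilde y_y\ne0$ are \emph{equivalent}. We say that $\cC$ is \emph{expressed via}
a covering~$\cC'$ if the equations of~$\cC$ are satisfied by some functions on an open subset of~$\cC'$.
\end{definition}

Objects not involving $y$ are called \emph{local}. A vector field is \emph{vertical} if it is
a combination of the~$\p_{y^l}$. Write $\dd f=D_xf\,dx+D_tf\,dt$.
A form $\omega=\rho\,dx+\tau\,dt$ is \emph{conserved} if
$\dd\omega:=(D_x\tau-D_t\rho)\,dx\wedge dt=0$. Two conserved forms are \emph{equivalent} if they
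differ by some~$\dd f$, and a \emph{conservation law} is an equivalence class.

The system $\cL$ is the potential system of level~0. A \emph{potential system of level $k$}
is obtained from one of level $k-1$ by choosing finitely many (possibly no) conserved
forms~$\omega$ on it and adjoining, for each of them, a potential~$z$ with $\dd z=\omega$.
Potential systems are coverings, and their conservation laws are the \emph{potential conservation
laws} of~$\cL$.

Each solution $\alpha(t,x)$ of the adjoint system
\begin{equation}\label{EqAdj}
\alpha_t+A^*\alpha=0,\qquad A^*\alpha=\sum_{k}(-\p_x)^k\bigl((A^k)^{\mathsf T}\alpha\bigr),
\end{equation}
gives the linear conserved form
\[
\omega[\alpha]=\alpha\cdot u\,dx+
\sum_{0\leqslant i<k\leqslant n}\Bigl((-\p_x)^i\bigl((A^k)^{\mathsf T}\alpha\bigr)\Bigr)\cdot u_{k-1-i}\,dt .
\]
A tuple $\bar\alpha=(\alpha^1,\dots,\alpha^p)$ of solutions defines the \emph{linear potential system}
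$\cP$: $\dd v^s=\omega[\alpha^s]$. The \emph{degree} of a function or a form on~$\cP$ is its degree
as a polynomial in $v^s$ and~$u^a_j$ with coefficients depending on $(t,x)$.
\emph{Affine} means of degree at most one.

\subsection{Darboux integrals}

\begin{definition}
A \emph{Darboux integral} of~$\cL$ is a nonzero function $I=g^a_j(t,x)u^a_j$, defined over an open
subset of the plane, such that $D_tI=\lambda D_xI$ for some function $\lambda(t,x)$.
The functions $g^a_j$ and~$\lambda$ may be complex-valued.
\end{definition}

\begin{note}\label{NoteZ}
Let $Z=\p_t-\lambda\p_x$. On a smaller open set, either $\lambda$ is real or
$\mathop{\rm Im}\lambda$ has no zeros. In both cases there locally exist a function~$\zeta$
with $Z\zeta=0$, $\zeta_x\ne0$, and, for any square matrix $\Lambda(t,x)$, an invertible matrix~$G$
with $ZG=-G\Lambda$. In the first case one solves ordinary differential equations.
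In the second case these are the existence of isothermal coordinates~\cite{Chern} and the
Koszul--Malgrange theorem~\cite{KM}. Consequently, if a nonzero column~$\bar I$ of local linear
functions satisfies $(D_t-\lambda D_x)\bar I=\Lambda\bar I$, then a component of $G\bar I$
is a Darboux integral.
\end{note}

\begin{proposition}\label{PropTests}
1) If $n\geqslant2$ and $\det A^n\ne0$, then $\cL$ has no Darboux integrals.

2) A system with constant coefficients and symbol $A(\xi)$ has a Darboux integral iff
$\det(\lambda\xi+\mu-A(\xi))\equiv0$ for some $\lambda,\mu\in\mathbb C$.
\end{proposition}

\begin{proof}
Write $I=Pu$, where $P$ is a row of differential operators in~$x$.
The condition on~$I$ is $P_t+PA=\lambda\p_x\circ P$. In case~1, it implies that the leading
coefficient of~$P$ is annihilated by~$A^n$, so $P=0$.

In case~2 it reads $ZP=P(\lambda\xi-A(\xi))$ for the symbol $P(t,x,\xi)$.
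Triangularize $A(\xi)$ over the field of Puiseux series in~$\xi^{-1}$, and let $\epsilon$ be the first
basis column with $f=P\epsilon\not\equiv0$. Then $Zf=(\lambda\xi-\chi(\xi))f$, where $\chi$ is an eigenvalue.
On the open set where the leading coefficient of~$f$ is nonzero, $\lambda\xi-\chi(\xi)$ has no positive
powers of~$\xi$, so $\lambda$ is constant. There the rows $P(\lambda\xi-A(\xi))^k=Z^kP$ have bounded degree
in~$\xi$. At a fixed point they span a nonzero finite-dimensional complex space, which contains
an eigenvector of the multiplication by $\lambda\xi-A(\xi)$. This gives the determinant identity.
Conversely, if $P(\xi)\ne0$ is a polynomial row with $PA=(\lambda\xi+\mu)P$,
then $e^{-\mu t}P(\p_x)u$ is a Darboux integral.
\end{proof}

Thus the wave and Laplace equations have Darboux integrals, whereas the Klein--Gordon and
telegraph equations do not.

\section{Linearization on coverings}\label{SecLin}

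Fix a covering~$\cC$. Since $[\p_{u^a_j},D_x]=\p_{u^a_{j-1}}$ for large~$j$,
there is a unique family of vector fields $e^a_j$, $j\in\mathbb Z$, such that
\[
e^a_j=\p_{u^a_j}\quad\mbox{for large }j,\qquad e^a_{j-1}=[e^a_j,D_x]\quad\mbox{for all }j.
\]
Descending induction gives $e^a_jt=e^a_jx=0$ and $e^a_ju^b_i=\delta_{ab}\delta_{ij}$.
Hence the fields $e^a_j$ with $j<0$ and all commutators $[e^a_i,e^b_j]$ are vertical.
The same induction shows that the family is \emph{natural}: if $\cC$ is expressed via~$\cC'$,
the corresponding substitution into functions commutes with each~$e^a_j$.
In particular, the fields are preserved by equivalence.

We use formal pseudodifferential operators~\cite{Olver}, multiplied by the rule
\begin{equation}\label{EqLeibniz}
D^\mu f=\sum_{k\geqslant0}\binom\mu k(D_x^kf)D^{\mu-k},
\end{equation}
and regard $A$ as $\sum_kA^kD^k$. For an operator~$P$, the operator $P_t$ is obtained by applying
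$D_t$ to the coefficients. For a function~$f$ on~$\cC$, let $\ell(f)$ be the row with the components
$\sum_j(e^a_jf)D^j$. For local~$f$ this is the Fr\'echet derivative.

\begin{lemma}\label{LemLin}
$\ell(D_xf)=D\,\ell(f)$ and $\ell(D_tf)=\ell(f)_t+\ell(f)A$.
\end{lemma}

\begin{proof}
The first formula restates the recursion. Put $\Delta(f)=\ell(D_tf)-\ell(f)_t-\ell(f)A$.
Each coefficient of~$\Delta$ is a vector field, so $\Delta$ obeys the chain rule.
The first formula and $[D_t,D_x]=0$ give $\Delta(D_xf)=D\Delta(f)$.
Clearly $\Delta$ vanishes on $t$, $x$ and~$u^a$, and hence on all~$u^a_j$.
Therefore $D\Delta(y)=\Delta(X)=X_y\Delta(y)$. Comparing orders, we get $\Delta(y)=0$.
\end{proof}

We introduce three modules over the ring of functions of $(t,x)$:
\begin{itemize}\itemsep=0ex
\item $\fe$ consists of the sums $\sum_{j\geqslant j_0}g^a_j(t,x)e^a_j$, possibly infinite, with $j_0\in\mathbb Z$;
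\item $\fv$ consists of the finite combinations of the $e^a_j$ with $j<0$;
\item $\fz$ consists of the finite combinations of the $[e^a_i,e^b_j]$.
\end{itemize}
For each~$j_0$, only finitely many $[e^a_i,e^b_j]$ with $i,j\geqslant j_0$ are nonzero,
so $[\fe,\fe]\subset\fz$. By Lemma~\ref{LemLin}, $[e^a_j,D_t]f$ is the coefficient of~$D^j$ in
the $a$-th component of $\ell(f)A$. It follows that \emph{$\fe$, $\fv$ and $\fz$ are stable under
commutation with $D_t$ and~$D_x$}.

The field $e_{-1}$ corresponds to Marvan's characteristic element of a zero-curvature
representation~\cite{Marvan}. The adjoint equation in the next lemma is the analogue of his equation
for that element.

\begin{lemma}\label{LemCotangent}
There are a covering~$\hat\cC$ and a column~$\gamma$ of functions on it such that
$D_t\gamma+A^*\gamma=0$ and the following implications hold.

1) If $e^a_i\gamma=0$ for all $a$, $i$, then $\fz=0$ on~$\cC$.

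2) If $e^a_ie^b_j\gamma=0$ for all $a$, $b$, $i$, $j$, then $[\fe,\fz]=0$ on~$\cC$.
\end{lemma}

\begin{proof}
Introduce variables $\pi_1,\dots,\pi_N$ and put $\langle Y\rangle=\pi_lYy^l$ for vertical~$Y$.
A vector field~$Q$ projectable to~$\cL$ has the cotangent lift
$\hat Q=Q-\pi_l\,(\p_{y^{l'}}Qy^l)\,\p_{\pi_{l'}}$. Lifting preserves commutators, and
$\hat Q\langle Y\rangle=\langle[Q,Y]\rangle$. Hence the lifts of $D_t$ and~$D_x$ define
a covering~$\hat\cC$, whose fields $e^a_j$ are the lifts of those of~$\cC$.
Put $\gamma^a=\langle e^a_{-1}\rangle$.

For a column $g(t,x)$, let $E_{g,k}f$ be the coefficient of $D^{-1}$ in $\ell(f)gD^k$.
Then $E_{g,0}=g^ae^a_{-1}$, and Lemma~\ref{LemLin} gives $E_{g,k+1}=[E_{g,k},D_x]$.
So $\langle E_{g,k}\rangle=(-D_x)^k(g\cdot\gamma)$. The field $[e^a_{-1},D_t]$ is the sum over~$k$
of the $E_{g,k}$ with $g$ the $a$-th column of~$A^k$. This means that $-D_t\gamma=A^*\gamma$.

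Omitting upper indices, put $Y_{ij}=[e_i,e_j]$. The hypothesis of~1) says that $Y_{i,-1}=0$,
and that of~2) says that the $Y_{i,-1}$ commute with~$\fe$. Both properties are preserved by
commutation with~$D_x$. The identity $[Y_{ij},D_x]=Y_{i-1,j}+Y_{i,j-1}$ transfers them from
$j$ to $j-1$. It also transfers them from $j-1$ to~$j$, by descending induction on~$i$,
since $Y_{ij}=0$ for large~$i$.
\end{proof}

\section{Formal intertwining operators}\label{SecOperators}

Let $K$ be an algebraically closed field of characteristic zero with commuting derivations
$D_t$ and~$D_x$. Let $M$ be a vector space over~$K$ with commuting additive operators, again denoted
by $D_t$ and~$D_x$, which satisfy the Leibniz rule. For $\nu\in\mathbb N$, let $K_\nu$ and $M_\nu$ consist of
the series $\sum r_\mu D^\mu$ with coefficients in $K$ and~$M$, respectively, where $\mu\in\nu^{-1}\mathbb Z$ is
bounded above. Under~\eqref{EqLeibniz}, $K_\nu$ is a skew field and $M_\nu$ is a bimodule over it.
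The order of a row or a matrix is the largest order of its entries.

\begin{lemma}\label{LemAlgebraic}
Let $A$ and $B$ be square matrices over~$K_\nu$, and let $R\ne0$ be a matrix over~$M_\nu$ with
\begin{equation}\label{EqIntertwine}
R_t+RA=BR.
\end{equation}
Then $M$ has a nonzero finite-dimensional subspace that is stable under $D_x$ or
under $D_t-\lambda D_x$ for some $\lambda\in K$.
\end{lemma}

\begin{proof}
The first two steps adapt the Turrittin--Levelt reduction of formal connections~\cite{Levelt}
to the skew field~$K_\nu$. We use induction on the size~$m$ of~$A$, for all~$\nu$ at once.

\emph{Step 1}. Put $\nabla P=P_t+PA$ for rows~$P$. In the basis of the left vector space~$K_\nu^m$
formed by the rows of an invertible matrix~$G$, the operator $\nabla$ has the matrix
$\tilde A=(G_t+GA)G^{-1}$, and $RG^{-1}$ satisfies~\eqref{EqIntertwine} with~$\tilde A$.
Suppose that $\nabla$ has a proper nonzero invariant subspace, possibly after $\nu$ is replaced by a multiple.
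In an adapted basis,
\[
A=\begin{pmatrix}A_1&0\\A_3&A_2\end{pmatrix},\qquad R=(R_1,R_2).
\]
Then $R_2$ satisfies~\eqref{EqIntertwine} with~$A_2$, and if $R_2=0$ then $R_1$ satisfies it with~$A_1$.
The induction hypothesis applies. So we assume that $\nabla$ is irreducible for every multiple of~$\nu$.

\emph{Step 2}. For $L\in K_\nu$ put
\[
\nabla_LP=\nabla P-LP,\qquad \delta_Lf=f_t-[L,f],\qquad \kappa(L)=\max(0,\ord L-1).
\]
Then $\nabla_L(fP)=(\delta_Lf)P+f\nabla_LP$ for $f\in K_\nu$, and $\delta_L$ raises orders by at most~$\kappa(L)$.
A change of basis transforms the matrix~$A'$ of~$\nabla_L$ into $(\delta_LG+GA')G^{-1}$.
We claim that $\ord A'\leqslant\kappa(L)$ for some $L\in K_\nu$ and some basis of~$K_\nu^m$.

Assume the contrary and take any~$L$. By irreducibility, a row $w\ne0$ generates the basis
$w,\nabla_Lw,\dots,\nabla_L^{m-1}w$. Write $\nabla_L^mw=\sum_{i=1}^mf_i\nabla_L^{m-i}w$, and let
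$\mu=\mu(L)$ be the largest of the numbers $\kappa(L)$ and $(\ord f_i)/i$.
In the basis $D^{-j\mu}\nabla_L^jw$, $0\leqslant j<m$, which may need a multiple~$\nu'$ of~$\nu$,
we have $\ord A'\leqslant\mu$. Hence $\mu>\kappa(L)$ by our assumption. The coefficient~$\Phi$
of~$D^\mu$ in~$A'$ is then the companion matrix of $\xi^m-\sum_ic_i\xi^{m-i}$,
where $c_i$ is the coefficient of~$D^{i\mu}$ in~$f_i$. Not all $c_i$ vanish.

Suppose that $\Phi$ has two distinct eigenvalues. A change of basis over~$K$ makes it block diagonal,
with two blocks having disjoint spectra. A change $G=1+gD^{-\varepsilon}$, where $\varepsilon>0$ and $g$ is
a matrix over~$K$, adds $[g,\Phi]D^{\mu-\varepsilon}$ and lower terms to~$A'$.
The map $g\mapsto[g,\Phi]$ is bijective on off-diagonal blocks. Taking $\varepsilon=1/\nu',2/\nu',\dots$ in turn,
we get a formally convergent product of changes which makes $A'$ block diagonal.
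This contradicts irreducibility.

So $\Phi$ has a single eigenvalue $\phi\ne0$. Then $c_1=m\phi\ne0$, and $\mu=\ord f_1\in\nu^{-1}\mathbb Z$.
In our basis, $\nabla_L$ raises the order of every nonzero coordinate row by exactly~$\mu(L)$.
Put $L'=L+\phi D^\mu\in K_\nu$. Since $\kappa(L')<\mu$ and $\Phi-\phi$ is nilpotent,
$\nabla_{L'}^m$ raises orders in this basis by at most $m\mu-1/\nu$.
In the basis constructed for~$L'$ it raises them by exactly $m\mu(L')$.
Orders in two bases differ by a bounded amount, so high powers of~$\nabla_{L'}^m$ show that $\mu(L')<\mu(L)$.
Iteration yields an infinite decreasing sequence of positive elements of $\nu^{-1}\mathbb Z$.
This contradiction proves the claim.

\emph{Step 3}. Take $L$ and the basis from the claim, and put $\kappa=\kappa(L)$.
On $M_\nu^m$ we have $\nabla_LP=\delta_LP+PA'$. By~\eqref{EqIntertwine}, the left $K_\nu$-span~$U$ of the rows
of~$R$ is stable under~$\nabla_L$. Let $V\subset M^m$ consist of the coefficients of~$D^0$ in the
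elements of~$U$ of order at most zero. This is a nonzero $K$-subspace. It is finite-dimensional,
because rows with $K$-independent leading coefficients are $K_\nu$-independent.

Let $\lambda$ be the coefficient of $D^{\kappa+1}$ in~$L$, and $\Phi'$ that of $D^\kappa$ in~$A'$.
If $P\in U$ has order zero and leading coefficient~$r$, then $D^{-\kappa}\nabla_LP\in U$ has order at most zero,
and its coefficient of~$D^0$ is $Zr+r\Phi'$. Here $Z=D_t-\lambda D_x$ if $\kappa=0$,
and $Z=-(\kappa+1)\lambda D_x$ with $\lambda\ne0$ if $\kappa>0$. Thus $Zr+r\Phi'\in V$ for all $r\in V$.
The span of the components of the elements of~$V$ is the required subspace.
\end{proof}

\section{Nonlocal symmetries and cosymmetries}\label{SecSym}

The next lemma applies to nonlocal symmetries ($B=A$) and cosymmetries ($B=-A^*$).
It is a nonlocal counterpart of the linearity of local symmetries of linear equations, cf.~\cite{SS}.

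\begin{lemma}\label{LemSecond}
Let $\cL$ have no Darboux integrals. Suppose that a column~$\varphi$ of functions on a covering satisfies
$D_t\varphi=B\varphi$, where $B$ is a matrix differential operator in~$D_x$ with coefficients depending only on
$(t,x)$. Then $e^a_ie^b_j\varphi=0$ for all $a$, $b$, $i$, $j$.
\end{lemma}

\begin{proof}
Suppose that a component of some $e^a_ie^b_j\varphi$ has no zeros on a nonempty open set.

\emph{Step 1. Passage to fields}. Choose a maximal filter~$\mathcal U$ of nonempty open sets containing this set.
By maximality, if the union of two open sets is dense in a member of~$\mathcal U$, then one of them belongs
to~$\mathcal U$. Let $F$ be the ring of complex-valued functions defined on members of~$\mathcal U$,
two functions being identified if they agree on a member. The set $\{f\ne0\}$ and the interior of
$\{f=0\}$ have dense union in the domain of~$f$, so $F$ is a field.

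The subfield $K$ of elements represented by functions of $(t,x)$ is algebraically closed.
Indeed, an irreducible monic polynomial over~$K$ has nonzero discriminant, so it has simple roots on
the projection of some member of~$\mathcal U$ to the plane. Take a maximal family of disjoint open discs
in this projection and a smooth root on each disc. The union of the discs is dense,
so we obtain a root in~$K$.

\emph{Step 2. A nonlocal integral}. The $K$-subspace $F_0=\{f\in F\mid\ell(f)=0\}$ is stable under $D_t$
and~$D_x$ by Lemma~\ref{LemLin}. Put $M=F/F_0$. The same lemma shows that the matrix~$R$ obtained
from~$\ell(\varphi)$ by reducing its coefficients modulo~$F_0$ satisfies~\eqref{EqIntertwine}.
By our assumption $R\ne0$. Let $M'\subset M$ be the subspace given by Lemma~\ref{LemAlgebraic}.

The map $\ell$ embeds $M$ into the $F$-space~$W$ of rows of pseudodifferential operators over~$F$.
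Under this embedding $D_x$ raises orders by one, so $M'$ is not stable under~$D_x$.
Thus it is stable under some $Z=D_t-\lambda D_x$. Let $Z$ act on~$W$ by $ZP=P_t+PA-\lambda DP$.
This action obeys the Leibniz rule over~$F$, and $\ell(Zf)=Z\ell(f)$.

\emph{Step 3. Elimination of $y$}. Let $W'$ be the $F$-span of the rows $\ell(D_x^i\psi)$, where $\psi\in M'$ and
$0\leqslant i\leqslant N$. It is finite-dimensional, and it is $Z$-stable because $[Z,D_x]=\lambda_xD_x$.
It contains rows of $N+1$ different orders, so $\dim W'>N$.
By the chain rule, $W'\subset F[D]^m+\sum_{l=1}^NF\ell(y^l)$, where $F[D]^m$ is the space of rows of differential
operators. Hence there is a nonzero $P\in W'\cap F[D]^m$. The rows $P,ZP,Z^2P,\dots$ are linearly dependent over~$F$.

\emph{Step 4. Descent to $K$}. We have $F[D]^m=F\otimes_KK[D]^m$, and $K[D]^m$ is a module over the ring $K[Z]$
of differential operators in~$Z$. Suppose that this module is torsion-free. Choose a finitely generated
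submodule~$S$ with $P\in F\otimes_KS$. Since $K[Z]$ is a left and right principal ideal domain, $S$ is free,
with a basis $w_1,\dots,w_r$, say. Then the rows $Z^iw_l$ form an $F$-basis of $F\otimes_KS$, and $Z$ raises by one
the largest~$i$ occurring in a nonzero element. This contradicts Step~3.

So a nonzero row $P'\in K[D]^m$ is annihilated by a monic element of~$K[Z]$, of degree~$r'$, say.
The column $\bar I$ with the components $(Z^iP')u$, $0\leqslant i<r'$, satisfies $Z\bar I=\Lambda(t,x)\bar I$ over
an open subset of the plane. By Note~\ref{NoteZ}, $\cL$ has a Darboux integral, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{CorNil}
If $\cL$ has no Darboux integrals, then $[\fe,\fz]=0$ and $[\fz,\fz]=0$ on every covering.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{LemSecond} to the column~$\gamma$ of Lemma~\ref{LemCotangent}.
The second equality follows from the first by the Jacobi identity.
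\end{proof}

\section{Potential conservation laws}\label{SecCL}

On a linear potential system~$\cP$ we have $\ell(v^s)=D^{-1}(\alpha^s)^{\mathsf T}$, that is,
\begin{equation}\label{EqFieldsOnP}
e^a_j=\p_{u^a_j},\qquad e^a_{-1-j}=(-1)^j(\p_x^j\alpha^s_a)\p_{v^s},\qquad j\geqslant0.
\end{equation}
We call $\cP$ \emph{regular} if all $\p_{v^s}$ belong to~$\fv$. Locally this means that the matrix
$(\p_x^j\alpha^s_a)$ with rows~$s$ and columns $(a,j)$ has rank~$p$. For $m=1$ it suffices that the Wronskian
of~$\bar\alpha$ does not vanish.

\begin{definition}
A \emph{standard system} is a second-level potential system
\begin{equation}\label{EqStandard}
\dd v^s=\omega[\alpha^s],\quad s=1,\dots,p,\qquad \dd q^i=\omega^i,\quad i=1,\dots,r,
\end{equation}
where $\cP$ is regular, the $\omega^i$ are conserved forms of degree at most two on~$\cP$,
and all $\p_{q^i}$ belong to~$\fz$. The values $p=0$ and $r=0$ are allowed.
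\end{definition}

\begin{theorem}\label{ThMain}
Let system~\eqref{EqSys} have no Darboux integrals.

1) Every covering, in particular every potential system of any level, is generically equivalent to
a covering with nonlocal variables $(c,v,q)$ such that $\dd c=0$ and, for each fixed~$c$,
the equations for $(v,q)$ form a standard system.

2) Near any point of a standard system~\eqref{EqStandard}, each conserved form is equivalent to a form
\begin{equation}\label{EqCL}
v^s\omega[\beta^s]+\eta,\qquad\mbox{where}\quad \dd\eta=\omega[\beta^s]\wedge\omega[\alpha^s],
\end{equation}
the $\beta^s$ are solutions of~\eqref{EqAdj}, and $\eta$ is a local form of degree at most two.

3) Every form~\eqref{EqCL} is conserved. It is locally equivalent on~$\cP$ to a local form iff
$\beta^s=C_{s\sigma}\alpha^\sigma$ with a constant symmetric matrix $(C_{s\sigma})$.
\end{theorem}

\begin{theorem}\label{ThLocal}
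Let $n\geqslant2$ be even, and let no two eigenvalues of $A^n(t,x)$, distinct or not, have zero sum.
Then there are no potentials~$q$ in Theorem~\ref{ThMain}, and each conserved form of a regular linear
potential system is locally equivalent to some~$\omega[\beta]$. Thus all conservation laws of all coverings
are, generically and for fixed~$c$, induced by linear local ones.
\end{theorem}

The hypothesis of Theorem~\ref{ThLocal} holds for all systems that are parabolic in the sense of Petrovskii,
since their eigenvalues lie in one open half-plane. For scalar equations we obtain the following answer.

\begin{corollary}\label{CorScalar}
Consider a scalar linear evolution equation of order $n\geqslant2$, near generic points and for fixed
integration constants. If $n$ is even, its potential conservation laws of all levels are induced by local ones.
If $n$ is odd, they are induced by the conservation laws~\eqref{EqCL} of first-level linear potential systems.
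In particular, potentials of quadratic conservation laws give no new conservation laws.
\end{corollary}

The proofs rest on three lemmas. In the rest of this section $\cL$ has no Darboux integrals.

\begin{lemma}\label{LemDegree}
A conserved form~$\omega$ on a regular system~$\cP$ is locally equivalent to a form of degree at most two.
If $\fz=0$ on the covering obtained from~$\cP$ by adjoining a potential of~$\omega$, then $\omega$ is locally
equivalent to an affine form.
\end{lemma}

\begin{proof}
Adjoin $z$ with $\dd z=\omega=\rho\,dx+\tau\,dt$. Since $\ell(z)=D^{-1}\ell(\rho)$, the functions $ez$, $e\in\fe$,
do not depend on~$z$. Let $w$ run through the variables $u^a_j$ and~$v^s$.
By~\eqref{EqFieldsOnP} and regularity, $\fe$ contains fields $Q_w=\p_w+\theta_w\p_z$, with almost all
$\theta_w$ equal to zero. The fields~\eqref{EqFieldsOnP} commute, so each element of~$\fz$ has the form $g\p_z$
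with $g_z=0$. By Corollary~\ref{CorNil} it commutes with all~$Q_w$, and thus $g=g(t,x)$.

In particular, $g_{ww'}=\p_w\theta_{w'}-\p_{w'}\theta_w$ depends only on $(t,x)$.
The Poincar\'e lemma in the variables~$w$ gives a function~$H$ with
$\theta_w=\p_wH+\frac12\sum_{w'}g_{w'w}w'$. After replacing $z$ by $z-H$, all $\theta_w$ are linear.
For $e\in\fe$ the function $\p_w(ez)=e\theta_w+[Q_w,e]z$ then depends only on $(t,x)$, so $ez$ is affine.
Since $[Q_w,D_x]\in\fe$, the function
\[
\p_w(D_xz)=D_x\theta_w+[Q_w,D_x]z
\]
is affine, and the same holds with~$D_t$. Hence $\dd z$ has degree at most two.
If $\fz=0$, then the new $\theta_w$ vanish, each $ez$ depends only on $(t,x)$, and $\dd z$ is affine.
\end{proof}

\begin{lemma}\label{LemShape}
Locally on~$\cP$, an affine conserved form equals $\omega[\beta]+\dd H$, where $\beta$ solves~\eqref{EqAdj}
and $H$ is affine. A conserved form of degree at most two is locally equivalent to a form~\eqref{EqCL}.
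\end{lemma}

\begin{proof}
The fields $\p_{v^s}$ commute with~$\dd$. If $\omega$ is affine, then $\p_{v^s}\omega$ is a closed form
on the plane, say $\dd h_s(t,x)$, and $\omega-\dd(h_sv^s)$ is local. Integration by parts reduces its density
to $\beta(t,x)\cdot u$. Then $(\beta_t+A^*\beta)\cdot u$ is a total $x$-derivative of a local function,
so $\beta$ solves~\eqref{EqAdj}. The remaining difference from $\omega[\beta]$ is $h(t)\,dt$, which is exact.

If $\omega$ has degree at most two, the first part gives $\p_{v^s}\omega=\omega[\beta^s]+\dd H_s$ with
affine~$H_s$. The functions $C_{s\sigma}=\p_{v^\sigma}H_s-\p_{v^s}H_\sigma$ depend only on $(t,x)$ and satisfy
$\dd C_{s\sigma}=0$, so they are constant. Replacing $H_s$ by $H_s-\frac12C_{s\sigma}v^\sigma$ and
$\beta^s$ by $\beta^s+\frac12C_{s\sigma}\alpha^\sigma$ makes them zero. Then $H_s=\p_{v^s}H$ for some~$H$ of degree
at most two, and $\eta=\omega-\dd H-v^s\omega[\beta^s]$ is local. The condition on~$\dd\eta$ in~\eqref{EqCL}
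says exactly that $v^s\omega[\beta^s]+\eta$ is conserved.
\end{proof}

\begin{lemma}\label{LemStraighten}
Let $\fv+\fz$ span the vertical tangent spaces of a covering. Let $\mathfrak a$ be one of the modules
$\fv$ and~$\fz$, and suppose that $[\fe,\mathfrak a]=0$. Then generically there are equivalent nonlocal variables
$(y',q)$ such that the $\p_{q^i}$ form a basis of~$\mathfrak a$ and the equations of the covering have right-hand
sides independent of~$q$.
\end{lemma}

\begin{proof}
A function annihilated by~$\fe$ is annihilated by~$\fz$, and so locally depends only on $(t,x)$.
Shrink the domain so that some $Y_1,\dots,Y_r\in\mathfrak a$ form a basis of the span of~$\mathfrak a$ at each point.
If $f^iY_i\in\mathfrak a$, then $\fe$ annihilates the $f^i$, so $f^i=f^i(t,x)$.
Commutation with $D_t$ and~$D_x$ therefore defines a connection of rank~$r$ over the $(t,x)$-plane.
It is flat since $[D_t,D_x]=0$. Passing to a flat basis, we may assume that the $Y_i$ commute with $D_t$ and~$D_x$.
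They also commute with each other, so a change of nonlocal variables gives $Y_i=\p_{q^i}$.
The equalities $[\p_{q^i},D_x]=[\p_{q^i},D_t]=0$ are the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
1) Shrink the domain so that some $Y_1,\dots,Y_d\in\fv+\fz$ form a basis of the span of $\fv+\fz$ at each point.
Choose $k$ so large that $e^a_j=\p_{u^a_j}$ for $j>k$ and the coefficients of the fields
$e^a_0,\dots,e^a_k,Y_1,\dots,Y_d$ involve no~$u_j$ with $j>k$. By Corollary~\ref{CorNil}, the commutators of these
fields lie in~$\fz$. So the fields span an involutive distribution in the space of $(t,x,y,u_0,\dots,u_k)$.
By the Frobenius theorem, the kernel of~$\ell$ consists of the functions of $t$, $x$ and further integrals
$c^1,\dots,c^{N-d}$. The latter are independent as functions of~$y$, because the vertical part of the distribution
has rank~$d$. By Lemma~\ref{LemLin}, $D_t$ and~$D_x$ induce commuting vector fields in the space of $(t,x,c)$,
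so we can choose $c$ with $\dd c=0$.

Take $c$ as a part of the nonlocal variables and treat it as a parameter. All constructions below depend
smoothly on it. For fixed~$c$, the module $\fv+\fz$ spans the vertical tangent spaces.
Lemma~\ref{LemStraighten} with $\mathfrak a=\fz$ gives variables $(y',q)$. The equations for~$y'$ alone form a covering.
By naturality, $\fz=0$ on it, and $\fv$ spans its vertical tangent spaces.
Lemma~\ref{LemStraighten} with $\mathfrak a=\fv$ then replaces $y'$ by variables~$v^s$ for which the forms $\dd v^s$
are local. By Lemmas~\ref{LemDegree} and~\ref{LemShape} with $p=0$, subtracting a local function from each~$v^s$ gives
$\dd v^s=\omega[\alpha^s]$. This system is regular since $\p_{v^s}\in\fv$.
The forms $\dd q^i$ are conserved on~$\cP$. By Lemma~\ref{LemDegree}, subtracting a function on~$\cP$ from each~$q^i$
reduces their degrees to at most two. The fields $\p_{q^i}\in\fz$ are not affected.

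2) Adjoin a potential~$z$ of the given form~$\omega$. On the extended covering, $\fz$ contains fields
$Y_i=\p_{q^i}+g_i\p_z$ with $g_i$ independent of~$z$. They commute by Corollary~\ref{CorNil}, so $g_i=\p_{q^i}H$
for some~$H$. Replacing $z$ by $z-H$ and $\omega$ by $\omega-\dd H=\rho\,dx+\tau\,dt$, we get $\p_{q^i}\in\fz$.
Then the fields $[\p_{q^i},D_x]=\rho_{q^i}\p_z$ and $[\p_{q^i},D_t]=\tau_{q^i}\p_z$ belong to~$\fz$ and so commute
with~$\fe$. Thus $\rho_{q^i}$ and~$\tau_{q^i}$ are annihilated by~$\fe$. On a standard system such functions depend only
on $(t,x)$. Hence $\p_{q^i}\omega=\dd h_i(t,x)$, and $\omega-\dd(h_iq^i)$ is a conserved form on~$\cP$.
It remains to apply Lemmas~\ref{LemDegree} and~\ref{LemShape}.

3) The form~\eqref{EqCL} is conserved by the condition on~$\dd\eta$. If $\beta^s=C_{s\sigma}\alpha^\sigma$ with
symmetric~$C$, it equals $\eta+\dd(\frac12C_{s\sigma}v^sv^\sigma)$.
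Conversely, suppose that it differs from a local form by~$\dd H$. Then $\omega[\beta^s]=\dd H_{v^s}$, and so
$\dd H_{v^sv^\sigma}=0$. Lemma~\ref{LemLin} gives $\ell(H_{v^sv^\sigma})=0$.
By regularity, $C_{s\sigma}=H_{v^sv^\sigma}$ depends only on $(t,x)$, and hence it is constant.
Now $(\beta^s-C_{s\sigma}\alpha^\sigma)\cdot u$ is the total $x$-derivative of the local function
$H_{v^s}-C_{s\sigma}v^\sigma$. The Euler operator gives $\beta^s=C_{s\sigma}\alpha^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThLocal}]
The hypothesis implies $\det A^n\ne0$, so $\cL$ has no Darboux integrals.
For $\gamma$ from Lemma~\ref{LemCotangent}, the matrix $R=\ell(\gamma)$ satisfies $R_t+RA+A^*R=0$.
If $R\ne0$, its leading coefficient~$R^0$ satisfies $R^0A^n+(A^n)^{\mathsf T}R^0=0$, an equation familiar from the local
theory~\cite{Ig02}. The spectral condition forces $R^0=0$. Hence $R=0$, and $\fz=0$ on every covering.
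The assertions now follow from Theorem~\ref{ThMain} and Lemmas~\ref{LemDegree} and~\ref{LemShape}.
\end{proof}

The linearity of generalized potential symmetries, shown in~\cite[Section~10]{PKI} for $m=1$ and $n=2$,
extends as well.

\begin{corollary}\label{CorSym}
On a standard system, every solution of $D_t\varphi=A\varphi$ is locally independent of~$q$ and affine in
$v^s$ and~$u^a_j$.
\end{corollary}

\begin{proof}
By Lemma~\ref{LemSecond}, $\fz$ annihilates~$\varphi$, so $\varphi_q=0$.
The same lemma, \eqref{EqFieldsOnP} and regularity show that the second derivatives of~$\varphi$ with respect to
$v^s$ and~$u^a_j$ vanish.
\end{proof}

\section{On the number of levels}\label{SecLevels}

Lower bounds for the level come from the derived series of the Lie algebra generated by~$\fv$.

\begin{lemma}\label{LemLevel}
On a potential system of level~$k$ of any system~\eqref{EqSys}, the $k$-th derived algebra of the Lie algebra
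generated by~$\fv$ is zero.
\end{lemma}

\begin{proof}
If $z$ is a potential of level~$i$ with density~$\rho$, then $\ell(z)=D^{-1}\ell(\rho)$.
Hence, for $Y\in\fv$, the function $Yz$ involves only potentials of levels below~$i$.
Commutators inherit this property. If two vertical fields with this property annihilate all potentials of levels
below~$i$, then their commutator also annihilates those of level~$i$. Induction on~$i$ finishes the proof.
\end{proof}

\begin{note}\label{NoteSharp}
The second level in Theorem~\ref{ThMain} is needed; examples of this kind first appeared in~\cite{BP}.
For $u_t=u_n$ with odd $n\geqslant3$, let $\dd v=u\,dx+u_{n-1}dt$. Then $D_tv=D_x^nv$, so $v^2$ is a conserved
density. Its potential satisfies $\ell(q)=2D^{-1}vD^{-1}$. Hence $e_{-1}=\p_v$, $e_{-2}=2v\p_q$ and
$[e_{-1},e_{-2}]q=2$. By Lemma~\ref{LemLevel} and naturality, this system is not expressed via any first-level
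potential system. The same computation works for the Schr\"odinger system $u^1_t=-u^2_{xx}$, $u^2_t=u^1_{xx}$,
with $v^a_x=u^a$ and $q_x=(v^1)^2+(v^2)^2$. So the spectral condition in Theorem~\ref{ThLocal} cannot be omitted
even for $n=2$.
\end{note}

\begin{theorem}\label{ThInfinite}
Let system~\eqref{EqSys} have a Darboux integral. Then for each $k\in\mathbb N$ it has, over some open subset of the
plane, a potential system of level~$2^k$ that is not expressed via any potential system of level~$k$.
\end{theorem}

\begin{proof}
Let $I=g^b_ju^b_j$ satisfy $ZI=0$, where $Z=D_t-\lambda D_x$. Fix $a$, $h$ and a point $(t_0,x_0)$ such that
$g^a_h(t_0,x_0)\ne0$, $g^a_j\equiv0$ for $j>h$, and a function~$\zeta$ from Note~\ref{NoteZ} exists near this point.
Normalize it by $\zeta(t_0,x_0)=0$. Put $d=2^k$, $y^0=1$ and
\begin{equation}\label{EqTower}
\dd y^i=y^{i-1}\zeta^{h+i-1}I\,\dd\zeta,\qquad i=1,\dots,d.
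\end{equation}
A form $f\,\dd\zeta$ with $Zf=0$ is conserved, and its potential is annihilated by~$Z$.
So the real and imaginary parts of~\eqref{EqTower} form a potential system of level~$d$.

Let $\rho_i=\zeta^{h+i-1}\zeta_xI$. The variational derivative of~$\rho_i$ with respect to~$u^a$ is
\[
\alpha_i=\sum_{j=0}^h(-\p_x)^j\bigl(\zeta^{h+i-1}\zeta_xg^a_j\bigr).
\]
For $t=t_0$ it vanishes at~$x_0$ exactly to order $i-1$. We restrict~\eqref{EqTower} to a neighborhood of
$(t_0,x_0)$ on which the Wronskian of $\alpha_1,\dots,\alpha_d$ has no zeros.

Let $S_i$ be the set of linear combinations of $y^0,\dots,y^i$ with local coefficients, and let $S_{-1}=0$.
We have $D_xy^i\in S_{i-1}$ and
\[
\ell(y^i)=D^{-1}\bigl(y^{i-1}\ell(\rho_i)+\rho_i\ell(y^{i-1})\bigr)\qquad\mbox{(no summation)}.
\]
By induction, the coefficients of $\ell(y^i)$ lie in~$S_{i-1}$ and are congruent modulo~$S_{i-2}$ to those of
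$y^{i-1}D^{-1}\ell(\rho_i)$. In particular, $e^a_{-1-j}y^i\equiv(-1)^j(\p_x^j\alpha_i)y^{i-1}$ for $j\geqslant0$.
Inverting the Wronski matrix, we find combinations $E_1,\dots,E_d$ of $e^a_{-1},\dots,e^a_{-d}$, with complex
coefficients depending on $(t,x)$, such that
\[
E_ly^i\equiv\delta_{li}\,y^{i-1}\pmod{S_{i-2}}.
\]
Therefore $E_{l_1}\cdots E_{l_d}y^d$ equals 1 if $(l_1,\dots,l_d)=(1,\dots,d)$, and equals 0 otherwise.

Form $[E_1,E_2]$, $[E_3,E_4]$, \dots, then the commutators of consecutive pairs of these, and so on.
After $k$ steps we get a field~$E$ in the complexified $k$-th derived algebra, and $Ey^d=1$.
If~\eqref{EqTower} were expressed via a potential system of level~$k$, naturality and Lemma~\ref{LemLevel}
would give $Ey^d=0$.
\end{proof}

Theorems~\ref{ThMain} and~\ref{ThInfinite} combine into a criterion.

\begin{corollary}\label{CorAlternative}
The following properties of system~\eqref{EqSys} are equivalent:

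1) it has no Darboux integrals;

2) each of its coverings is generically expressed via a potential system of level two;

3) for some~$k$, each of its potential systems is generically expressed via one of level~$k$.
\end{corollary}

\section{Discussion}

The results can be summarized in two points.
\begin{itemize}
\item
Without Darboux integrals, linear and quadratic potentials exhaust the nonlocal variables of all
finite-dimensional coverings. The forms~\eqref{EqCL} exhaust the conservation laws, and part~3 of
Theorem~\ref{ThMain} decides which of them are purely potential. For scalar equations this settles the cases
left open in~\cite{BP}, with any number of potentials and at any level.
\item
The hierarchy of potential systems either stops by the second level or does not stop.
Darboux integrals are exactly what separates the two cases (Corollary~\ref{CorAlternative}).
\end{itemize}

The normal form is local and generic. We make no claim about points where the distributions used in its
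construction change rank. Two further questions are not answered here.

\begin{problem}
Express the existence of a purely potential form~\eqref{EqCL} through the coefficients of~$A$
when the spectral condition of Theorem~\ref{ThLocal} fails.
\end{problem}

\begin{problem}
Find a normal form for coverings of systems that have Darboux integrals.
\end{problem}

\begin{thebibliography}{99}\small\itemsep=0ex

\bibitem{AG}
Abellanas L. and Galindo A., Conserved densities for linear evolution systems,
{\it Comm. Math. Phys.} {\bf 79} (1981), 341--351.

\bibitem{BP}
Boyko V.M. and Popovych R.O., Simplest potential conservation laws of linear evolution equations,
arXiv:1008.4851.

\bibitem{Chern}
Chern S.S., An elementary proof of the existence of isothermal parameters on a surface,
{\it Proc. Amer. Math. Soc.} {\bf 6} (1955), 771--782.

\bibitem{Ig02}
Igonin S., Conservation laws for multidimensional systems and related linear algebra problems,
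{\it J. Phys. A} {\bf 35} (2002), 10607--10617, arXiv:nlin/0203051.

\bibitem{Ig06}
Igonin S., Coverings and fundamental algebras for partial differential equations,
{\it J. Geom. Phys.} {\bf 56} (2006), 939--998, arXiv:nlin/0301042.

\bibitem{KM}
Koszul J.-L. and Malgrange B., Sur certaines structures fibr\'ees complexes,
{\it Arch. Math.} {\bf 9} (1958), 102--109.

\bibitem{KV}
Krasil'shchik I.S. and Vinogradov A.M., Nonlocal trends in the geometry of differential equations:
symmetries, conservation laws, and B\"acklund transformations,
{\it Acta Appl. Math.} {\bf 15} (1989), 161--209.

\bibitem{Levelt}
Levelt A.H.M., Jordan decomposition for a class of singular differential operators,
{\it Ark. Mat.} {\bf 13} (1975), 1--27.

\bibitem{Marvan}
Marvan M., On zero-curvature representations of partial differential equations, in
{\it Differential Geometry and Its Applications (Opava, 1992)}, Silesian University, Opava, 1993, 103--122.

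\bibitem{Olver}
Olver P.J., {\it Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, New York, 1993.

\bibitem{PI}
Popovych R.O. and Ivanova N.M., Hierarchy of conservation laws of diffusion--convection equations,
{\it J. Math. Phys.} {\bf 46} (2005), 043502, arXiv:math-ph/0407008.

\bibitem{PKI}
Popovych R.O., Kunzinger M. and Ivanova N.M., Conservation laws and potential symmetries of linear
parabolic equations, {\it Acta Appl. Math.} {\bf 100} (2008), 113--185, arXiv:0706.0443.

\bibitem{PS}
Popovych R.O. and Sergyeyev A., Conservation laws and normal forms of evolution equations,
{\it Phys. Lett. A} {\bf 374} (2010), 2210--2217, arXiv:1003.1648.

\bibitem{Serg}
Sergyeyev A., On recursion operators and nonlocal symmetries of evolution equations, in
{\it Proceedings of the Seminar on Differential Geometry}, Silesian University, Opava, 2000, 159--173,
arXiv:nlin/0012011.

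\bibitem{SS}
Shapovalov A.V. and Shirokov I.V., Symmetry algebras of linear differential equations,
{\it Theoret. and Math. Phys.} {\bf 92} (1992), 697--703.

\bibitem{WE}
Wahlquist H.D. and Estabrook F.B., Prolongation structures of nonlinear evolution equations,
{\it J. Math. Phys.} {\bf 16} (1975), 1--7.

\end{thebibliography}

\end{document}
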